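\documentclass[11pt,a4paper]{article}

\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\inner}[2]{\langle #1|#2\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rad}{rad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prob}[theorem]{Open problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Nearly Complete Sets of Orthogonal\\ Quantum Latin Squares are Classical}
\author{Claude}
\date{Autonomous unpublished manuscript}

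\begin{document}

\maketitle

\begin{abstract}
There are at most $n-1$ mutually orthogonal quantum Latin squares of order $n$. It was shown in [Ball \& Simoens (2026)] that any $n-2$ of them are classical, i.e., come from ordinary Latin squares, and they asked whether this is also true of $n-3$ squares when $n \ne 4$. We show that it is, and that the conclusion survives until about $n^{2/3}$ squares are missing. Our main result is that $t$ mutually orthogonal quantum Latin squares of order $n$ are classical whenever $t^2 > (n-t)(n-t-2)^2$. It follows that the Bruck--Metsch completion theorem holds for quantum Latin squares, and that there are no seven mutually orthogonal quantum Latin squares of order ten. The proof applies more generally to orthogonal representations of pseudo-net graphs, and in that setting we show that the threshold $n^{2/3}$ is asymptotically optimal. We also construct non-classical sets of $n/2-1$ squares for every power of two $n \ge 4$, and prove that this is best possible for $n=8$. Finally, in the range of the main result, we show that maximal symplectic partial spreads over prime fields give strongly unextendible mutually unbiased bases, and that transversals of abelian translation nets are cosets of subgroups.
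\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Two Latin squares of order $n$ are orthogonal if superimposing them produces each ordered pair of symbols once. A set of mutually orthogonal Latin squares (MOLS) has at most $n-1$ members, and this bound is attained exactly when there is a projective plane of order $n$. Sets that come close to the bound are very constrained: by theorems of Shrikhande~\cite{Shrikhande}, Bruck~\cite{Bruck}, and Metsch~\cite{Metsch}, they can always be completed. This paper concerns the corresponding situation for the \emph{quantum Latin squares} of Musto and Vicary~\cite{MV16}, whose entries are unit vectors in $\C^n$ and whose rows and columns are orthonormal bases. Two such squares are orthogonal if their entrywise tensor product is an orthonormal basis of $\C^n \otimes \C^n$~\cite{GRMZ,MV19}. Any set of MOLS becomes a set of mutually orthogonal quantum Latin squares (MOQLS) when its symbols are replaced by orthonormal vectors, and the sets arising in this way, up to phases, are called \emph{classical}. The basic question is how large a non-classical set can be. We write $M(n)$ for the largest size of such a set of order $n$, with $M(n)=0$ if there is none.

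In~\cite{BS36}, Ball and Simoens showed that $n-1$ MOQLS of order $n$ are classical, and in~\cite{BS} they extended this to $n-2$ squares, so that $M(n) \le n-3$ for $n \ge 3$. As far as we know this is the best general upper bound to date. Their argument uses the fact that, in a suitable basis, every entry of such a set has at most two nonzero coordinates. In the other direction, building on work of Huang and Li~\cite{HL}, they proved that $M(q) \ge s-1$ when $q$ is a prime power and $s$ is a proper divisor of $q-1$. The limits of this construction over the rings $\Z_n$ were determined by Bhunia~\cite{Bhunia}. Ball and Simoens asked whether $n-3$ MOQLS of order $n \ne 4$ must be classical~\cite[Problem~16]{BS}. They also pointed out that the existence of seven MOQLS of order ten was open, although seven MOLS of this order do not exist.

Our main result, Theorem~\ref{thm:main}, is that $t$ MOQLS of order $n$ are classical whenever $t^2 > (n-t)(n-t-2)^2$. For $t=n-3$ this condition holds precisely when $n \ge 5$, and so the problem of Ball and Simoens has a positive answer. In general it gives
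\[
M(n) < n - n^{2/3} + \tfrac{2}{3}n^{1/3}.
\]
Metsch's theorem allows on the order of $n^{1/3}$ squares to be missing, which is well inside our range. Thus it carries over unchanged to quantum Latin squares, as do the non-existence results that follow from it. In particular, there are no seven MOQLS of order ten. The effect on small orders is shown in Table~\ref{tab:small}.

\begin{table}[ht]
\centering
\small
\setlength{\tabcolsep}{4pt}
\begin{tabular}{c|ccccccccccc}
$n$ & 7 & 8 & 9 & 10 & 11 & 12 & 13 & 14 & 15 & 16 & 17\\
\hline
\cite{BS} & 2--4 & 2--5 & 3--6 & 2--7 & 4--8 & 2--9 & 5--10 & 2--11 & 2--12 & 4--13 & 7--14\\
Here & 2--3 & 3 & 3--4 & 2--5 & 4--6 & 2--6 & 5--7 & 2--8 & 2--9 & 7--9 & 7--10
\end{tabular}
\caption{Bounds on $M(n)$.}
\label{tab:small}
\end{table}

The proof does not use coordinates. We fix one square and record all of the others in a single weighted graph on the cells, whose eigenvalues obey the same bounds as those of the collinearity graph of a net. From this we derive a quadratic inequality, which says that two entries of the fixed square are either parallel or have inner product of modulus at most $(n-t-2)/t$. A count then shows that these small inner products are too few to make up the sum of squares that a quantum Latin square requires.

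We also look at how far this can be pushed. The bound on inner products has content when $t > n/2-1$, and we construct sets of exactly $n/2-1$ squares in which an inner product takes any prescribed modulus. For weighted graphs of the kind we use, and even for strongly regular graphs, we show that $n^{2/3}$ is the true threshold, including the leading constant. We do not know whether it is the true threshold for MOQLS.

The paper is organized as follows. Section~\ref{sec:prelims} recalls orthogonal quantum Latin squares and nets. In Section~\ref{sec:netmatrices} we introduce \emph{net matrices} and their representations, and show that each member of a set of MOQLS is such a representation. We prove the main result and its first consequences in Section~\ref{sec:main}. Section~\ref{sec:constructions} contains the two constructions, and in Section~\ref{sec:eight} we analyze a case of equality to show that $M(8)=3$. In Section~\ref{sec:groups} we turn to representations that are invariant under a group, and obtain applications to mutually unbiased bases and to translation nets. We close with some open problems.

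\section{Orthogonal Quantum Latin Squares}\label{sec:prelims}

Here we fix our terminology. Throughout, $n \ge 2$ and $X$ is a set of $n^2$ \emph{cells}. We use $\one$ and $J$ for the all ones vector and matrix indexed by $X$, and $\preceq$ for the positive semidefinite order. Two unit vectors are \emph{parallel} if they differ by a scalar factor.

\begin{definition}
An \emph{array} of order $n$ is a family $\Psi = (\ket{\psi_x})_{x \in X}$ of unit vectors in $\C^n$. It is \emph{classical} if any two of its entries are parallel or orthogonal. Arrays $\Psi$ and $\Phi = (\ket{\varphi_x})_{x \in X}$ are \emph{orthogonal} if the vectors $\ket{\psi_x} \otimes \ket{\varphi_x}$ form an orthonormal basis of $\C^n \otimes \C^n$, i.e., if
\begin{equation}\label{eq:orth}
\inner{\psi_x}{\psi_y}\inner{\varphi_x}{\varphi_y} = 0 \text{ for all distinct } x,y \in X.
\end{equation}
\end{definition}

When $X = [n] \times [n]$, we define the \emph{row array} and the \emph{column array} to have $(i,j)$-entries $\ket{i}$ and $\ket{j}$ respectively. These two arrays are orthogonal. By~\eqref{eq:orth}, an array is a quantum Latin square if and only if it is orthogonal to both of them. Thus a set of $t$ MOQLS gives $t+2$ pairwise orthogonal arrays.

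In a classical quantum Latin square each entry is parallel to an entry of the first row. So up to phases and a unitary it is an ordinary Latin square, and our definition agrees with that of~\cite{BS}. A set of MOQLS is classical if all of its members are.

\begin{remark}
There is a different notion of orthogonal quantum Latin squares in which a cell may hold an entangled state of $\C^n \otimes \C^n$. This is the notion used in the quantum solution of Euler's problem of the thirty-six officers~\cite{Rather}, and our results do not concern it.
\end{remark}

A \emph{net} of order $n$ and degree $k$ consists of $k$ partitions of $X$, called parallel classes, into \emph{lines} of size $n$, such that lines from different classes share exactly one cell. Its \emph{deficiency} is $n+1-k$. Using two of the classes as rows and columns turns the others into $k-2$ MOLS, and conversely. The \emph{net graph} joins two distinct cells if they are on a common line. It is regular of valency $k(n-1)$, and its eigenvalues on $\one^\perp$ belong to $\{-k,n-k\}$. A graph on $n^2$ vertices with these two properties is a \emph{pseudo-net graph}~\cite{Bruck}. In other words, it is a strongly regular graph with the parameters of a net graph.

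\section{Net Matrices}\label{sec:netmatrices}

If all but one of the squares in a set of MOQLS are classical, then the remaining square is an orthogonal representation of a net graph. The next definition is a weighted version of this that does not require any of the squares to be classical.

\begin{definition}\label{def:netmatrix}
Let $2 \le k \le n$. A real symmetric $X \times X$ matrix $A$ is an \emph{$(n,k)$-net matrix} if
\begin{enumerate}
\item $A_{x,x} = 0$ and $0 \le A_{x,y} \le 1$ for all $x,y \in X$;
\item $A\one = k(n-1)\one$, and
\item the eigenvalues of $A$ on $\one^\perp$ lie in the interval $[-k,n-k]$.
\end{enumerate}
Its \emph{deficiency} is $d = n+1-k$. A \emph{representation} of $A$ is an array $(\ket{\psi_x})_{x \in X}$ of order $n$ such that $\inner{\psi_x}{\psi_y} = 0$ whenever $A_{x,y} > 0$.
\end{definition}

The adjacency matrix of a pseudo-net graph of degree $2 \le k \le n$ is a net matrix. Our interest in the definition comes from the following:

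\begin{lemma}\label{lem:reduction}
Every member of a set of $t \ge 1$ MOQLS of order $n$ is a representation of an $(n,t+1)$-net matrix.
\end{lemma}
\begin{proof}
Let $\Psi$ be the given member and let $k = t+1$. Let $\Phi^1, \ldots, \Phi^k$ be the other $t-1$ squares together with the row and column arrays. Write $Q^i_x$ for the projection onto the $x$-entry of $\Phi^i$, and define
\[
F^i_{x,y} = \Tr(Q^i_xQ^i_y) \quad \text{and} \quad A = \sum_{i=1}^k (F^i - I).
\]
By~\eqref{eq:orth}, for $x \ne y$ at most one of the arrays $\Psi, \Phi^1, \ldots, \Phi^k$ has non-orthogonal entries in the cells $x$ and $y$. Hence condition (1) holds, and $A_{x,y} > 0$ implies $\inner{\psi_x}{\psi_y} = 0$.

For $i \ne j$, orthogonality of $\Phi^i$ and $\Phi^j$ says that
\begin{equation}\label{eq:resolution}
\sum_{z \in X} Q^i_z \otimes Q^j_z = I \otimes I.
\end{equation}
Multiplying~\eqref{eq:resolution} by $Q^i_x \otimes I$ and taking the trace gives $F^i\one = n\one$, and so condition (2) holds. This also shows that each entry of $\Phi^i$ is non-orthogonal to at least $n-1$ other entries, and the same is true of $\Psi$. Therefore $(k+1)(n-1) \le n^2-1$, i.e., $k \le n$.

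Multiplying~\eqref{eq:resolution} by $Q^i_x \otimes Q^j_y$ instead gives $F^iF^j = J$. Now $F^i$ is a Gram matrix, and it has nonnegative entries and row sums $n$, so $0 \preceq F^i \preceq nI$. The space $\one^\perp$ is invariant under each $F^i$, and on this space $F^iF^j = 0$ for $i \ne j$. Thus the restrictions of the $F^i$ to $\one^\perp$ have pairwise orthogonal ranges, and their sum has its eigenvalues in $[0,n]$. This is condition (3).
\end{proof}

Given a representation of an $(n,k)$-net matrix $A$, we will use the notation
\[
P_x = \ket{\psi_x}\bra{\psi_x}, \qquad G_{x,y} = \inner{\psi_x}{\psi_y}, \qquad F_{x,y} = |G_{x,y}|^2, \qquad L = A + kI - \frac{k}{n}J.
\]
Conditions (2) and (3) say that $L\one = 0$ and $0 \preceq L \preceq nI$. A representation meets the Hoffman type lower bound on the dimension of an orthogonal representation (see, e.g.,~\cite{WE}), and the next lemma is the usual analysis of equality in such a bound.

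\begin{lemma}\label{lem:frame}
Every representation of an $(n,k)$-net matrix $A$ satisfies
\[
\sum_{z \in X} P_z = nI \quad \text{and} \quad \sum_{z \in X} A_{y,z}P_z = k(I - P_y) \text{ for all } y \in X.
\]
\end{lemma}
\begin{proof}
Let $S = \sum_z P_z$. The matrix $F$ is the Gram matrix of the $P_z$ under the trace inner product, so it is positive semidefinite. Since $A_{x,y}F_{x,y} = 0$ for all $x$ and $y$, we have that
\[
0 \le \Tr(LF) = kn^2 - \frac{k}{n}\Tr(S^2).
\]
On the other hand $\Tr(S) = n^2$, and so $\Tr(S^2) \ge n^3$ with equality only if $S = nI$. Therefore $S = nI$ and $\Tr(LF) = 0$. As $L$ and $F$ are positive semidefinite, it follows that $LF = 0$. The squared Hilbert--Schmidt norm of $\sum_z L_{y,z}P_z$ is $(LFL)_{y,y} = 0$, and thus
\[
0 = \sum_{z \in X} L_{y,z}P_z = \sum_{z \in X} A_{y,z}P_z + kP_y - kI. \qedhere
\]
\end{proof}

\section{Classicality of large sets}\label{sec:main}

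In this section we prove the main result. We first show that the moduli of the inner products in a representation avoid an interval below~$1$. A quadratic inequality is used in a similar way in~\cite{NSW}, where it produces a gap in the spectrum of an operator.

\begin{lemma}\label{lem:gap}
Let $(\ket{\psi_x})_{x \in X}$ be a representation of an $(n,k)$-net matrix of deficiency $d$, and let $g = |G_{x,y}|$ for some $x,y \in X$. If $0 < g < 1$, then
\[
g \le \frac{d-2}{k-1}.
\]
\end{lemma}
\begin{proof}
Let $N$ be the set of cells $z \notin \{x,y\}$ such that both $G_{x,z}$ and $G_{z,y}$ are nonzero. By the first identity of Lemma~\ref{lem:frame} we have $\sum_z G_{x,z}G_{z,y} = nG_{x,y}$. Removing the terms $z = x$ and $z = y$ gives
\begin{equation}\label{eq:triangles}
(n-2)G_{x,y} = \sum_{z \in N} G_{x,z}G_{z,y}.
\end{equation}
Subtracting the second identity of Lemma~\ref{lem:frame} from the first and evaluating in the state $\ket{\psi_x}$, we obtain
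\[
\sum_{z \in X} (1 - A_{y,z})F_{x,z} = n - k(1-g^2) = d - 1 + kg^2.
\]
Every term on the left is nonnegative. Moreover, $A_{y,z} = 0$ for all $z \in N \cup \{x,y\}$, since $G_{y,z} \ne 0$ for these cells. The cells $x$ and $y$ contribute $1$ and $g^2$, and so
\[
\sum_{z \in N} F_{x,z} \le d - 2 + (k-1)g^2.
\]
By symmetry the same bound holds for $\sum_{z \in N} F_{z,y}$. From~\eqref{eq:triangles} and the Cauchy--Schwarz inequality we get
\begin{equation}\label{eq:quadratic}
(n-2)g \le \sum_{z \in N} |G_{x,z}G_{z,y}| \le d - 2 + (k-1)g^2.
\end{equation}
Since $n - 2 = (d-2) + (k-1)$, this implies that $(1-g)\big(d - 2 - (k-1)g\big) \ge 0$, and the lemma follows.
\end{proof}

Next we bound the number of these intermediate inner products. For $x \in X$, define
\[
C(x) = \{y \in X : |G_{x,y}| = 1\} \quad \text{and} \quad R(x) = \{y \in X : 0 < |G_{x,y}| < 1\}.
\]
By Lemma~\ref{lem:frame} each row of $F$ sums to $n$, and therefore
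\begin{equation}\label{eq:mass}
\sum_{y \in R(x)} F_{x,y} = n - |C(x)|.
\end{equation}

\begin{lemma}\label{lem:count}
Consider a representation of an $(n,k)$-net matrix of deficiency $d \ge 2$, where $2k > n$. Let $x \in X$ and $c = |C(x)|$. Then $|R(x)| \le d(n-c)$, and the inequality is strict if $1 < c < n$.
\end{lemma}
\begin{proof}
Suppose first that $c = 1$. Row $x$ of $A$ has sum $k(n-1)$ and entries at most $1$, so it has at least $k(n-1)$ nonzero entries. None of these is indexed by an element of $C(x) \cup R(x)$. Thus
\[
|R(x)| \le n^2 - 1 - k(n-1) = d(n-1).
\]

Now suppose that $c \ge 2$, and let $u$ be the characteristic vector of $C(x)$. If $y \in C(x) \cup R(x)$, then $G_{y,z} \ne 0$ for all $z \in C(x)$, and so $(Au)_y = 0$. It follows that $Lu$ takes the value $k(n-c)/n$ on $C(x)$ and the value $-kc/n$ on $R(x)$. Since $L^2 \preceq nL$, we have that
\[
\frac{k^2}{n^2}\Big(c(n-c)^2 + c^2|R(x)|\Big) \le \|Lu\|^2 \le n\,u^TLu = kc(n-c).
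\]
Solving for $|R(x)|$ and using $n^2/k - n = n(d-1)/k$ yields
\[
|R(x)| \le (n-c)\left(1 + \frac{n}{kc}(d-1)\right).
\]
As $kc \ge 2k > n$, the second factor is strictly less than $d$.
\end{proof}

Together, the two lemmas give the following:

\begin{theorem}\label{thm:netmatrix}
Let $A$ be an $(n,k)$-net matrix of deficiency $d$. If $d \le 2$ or
\begin{equation}\label{eq:condition}
(k-1)^2 > d(d-2)^2,
\end{equation}
then every representation of $A$ is classical.
\end{theorem}
\begin{proof}
For $d \le 2$ this is immediate from Lemma~\ref{lem:gap}, so let $d \ge 3$. Then~\eqref{eq:condition} implies $k - 1 > d - 2$, which is equivalent to $2k > n$. Let $x \in X$ and $c = |C(x)|$. By Equation~\eqref{eq:mass} and Lemmas~\ref{lem:gap} and~\ref{lem:count},
\begin{equation}\label{eq:chain}
0 \le n - c = \sum_{y \in R(x)} F_{x,y} \le |R(x)|\,\frac{(d-2)^2}{(k-1)^2} \le (n-c)\,\frac{d(d-2)^2}{(k-1)^2}.
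\end{equation}
The last fraction is less than $1$, and so $c = n$. Thus $R(x)$ is empty for every $x$, i.e., the representation is classical.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{thm:main}
If $t^2 > (n-t)(n-t-2)^2$, then every set of $t$ MOQLS of order $n$ is classical.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:reduction}, each square in the set is a representation of a net matrix with $k = t+1$ and $d = n-t$. The hypothesis is then exactly~\eqref{eq:condition}.
\end{proof}

\begin{cor}\label{cor:bound}
For $n \ge 5$, every set of $n-3$ MOQLS of order $n$ is classical. Moreover, $M(n) < n - n^{2/3} + \frac{2}{3}n^{1/3}$ for all $n$.
\end{cor}
\begin{proof}
For $t = n-3$ the condition of Theorem~\ref{thm:main} is $(n-3)^2 > 3$, which proves the first claim. The second is trivial if $M(n) = 0$. Otherwise let $t = M(n)$ and $s = \sqrt{n-t}$. By Lemma~\ref{lem:reduction} and Theorem~\ref{thm:netmatrix}, we have $s^2 \ge 3$ and $t \le s(s^2-2)$. Therefore
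\[
n \le s^3 + s^2 - 2s < \left(s + \tfrac13\right)^3,
\]
and so $n - t > (n^{1/3} - \frac13)^2 > n^{2/3} - \frac23 n^{1/3}$.
\end{proof}

Metsch~\cite{Metsch} proved that a net of order $n$ and deficiency $\delta$ extends to an affine plane if
\begin{equation}\label{eq:metsch}
3n > 8\delta^3 - 18\delta^2 + 8\delta + 4.
\end{equation}
Equivalently, under this condition any $n-1-\delta$ MOLS of order $n$ extend to $n-1$ MOLS. The same condition suffices in the quantum case.

\begin{cor}\label{cor:completion}
Suppose that $1 \le \delta \le n-2$ and that~\eqref{eq:metsch} holds. Then every set of $n-1-\delta$ MOQLS of order $n$ is classical and extends to a set of $n-1$. In particular, such a set exists only if there is a projective plane of order $n$.
\end{cor}
\begin{proof}
By Metsch's theorem and Theorem~\ref{thm:main}, it is enough to check that
\[
n > \delta + 1 + (\delta-1)\sqrt{\delta+1}.
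\]
For $\delta = 1$ this holds as $n \ge 3$. For $\delta = 2$, condition~\eqref{eq:metsch} gives $n \ge 5 > 3 + \sqrt3$. For $\delta \ge 3$ it gives $n > 2\delta^2$, whereas the righthand side above is at most $\delta^2 + 1$.
\end{proof}

The corollary applies to all of the orders excluded by the Bruck--Ryser theorem~\cite{BR}, namely those $n \equiv 1,2 \pmod 4$ that are not a sum of two squares. There is also no projective plane of order ten~\cite{LTS}, and so taking $\delta = 2$ we obtain:

\begin{cor}
There are no seven MOQLS of order ten.\qed
\end{cor}

\section{Constructing non-classical representations}\label{sec:constructions}

We now give two constructions which show the limits of the previous section. For a field $\F_q$ of even order we let $T : \F_q \to \F_2$ denote the absolute trace.

\subsection{Squares of even order}

For a set of $t$ MOQLS, the bound of Lemma~\ref{lem:gap} is $(n-t-2)/t$. This is less than $1$ exactly when $t > n/2 - 1$. In that range a classical set cannot be continuously deformed into a non-classical one. The next theorem shows that this range cannot be enlarged.

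\begin{theorem}\label{thm:even}
Let $q \ge 4$ be a power of two. Then there is a continuous family of sets of $q/2-1$ MOQLS of order $q$, indexed by $g \in [0,1]$, in which one square has two entries with inner product $g$, and which is classical only for $g \in \{0,1\}$. In particular, $M(q) \ge q/2 - 1$.
\end{theorem}
\begin{proof}
Let $X = \F_q^2$. Consider the net whose lines are the vertical lines $\{(a,b) : b \in \F_q\}$ and the lines of slope $m$, for all $m \ne 0$ with $T(1/m) = 0$. There are $q/2-1$ such slopes, so this net has degree $q/2$.

Index the standard basis of $\C^q$ by $\F_q$. Let $U$ be the unitary that rotates the span of $\ket{0}$ and $\ket{1}$ through the angle $\arccos g$ and fixes the other basis vectors. Define an array $\Psi$ by
\[
\ket{\psi_{(a,b)}} = \begin{cases} \ket{b} & \text{if } T(a) = 0 \\ U\ket{b} & \text{if } T(a) = 1. \end{cases}
\]
The entries on a vertical line clearly form an orthonormal basis. On a line of the net with slope $m$, the coordinate $b$ takes each value once. The cells with $b=0$ and $b=1$ have first coordinates that differ by $1/m$, and so these have the same trace. Thus the entries on this line are either the standard basis or its image under $U$.

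Now use two parallel classes as rows and columns. Then $\Psi$ is a quantum Latin square, and the other classes give $q/2-2$ MOLS. Two distinct cells with the same symbol in one of these squares lie on a line of the net, so $\Psi$ is orthogonal to each of them by~\eqref{eq:orth}. Finally, $\Psi$ has both $\ket{0}$ and $U\ket{0}$ as entries, and it is classical if and only if $g \in \{0,1\}$.
\end{proof}

For comparison, when $q$ is even every proper divisor of $q-1$ is at most $(q-1)/3$. So the lower bound from~\cite{BS} quoted in the introduction is at most $(q-4)/3$ for these orders.

\subsection{Pseudo-net graphs}

The calculation in Corollary~\ref{cor:bound} shows that Theorem~\ref{thm:netmatrix} applies whenever $d \le (n^{1/3} - \frac13)^2$. Here we show that its conclusion can fail when $d = n^{2/3}$. The vectors we use are restrictions of the characters of an abelian group to a subset. This is the way in which group invariant quantum Latin squares are constructed in~\cite{RS,AR}, and the non-classical squares of~\cite{BS} are of the same type. The graph itself comes from a standard calculation with quadratic forms in characteristic two.

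\begin{theorem}\label{thm:pseudonet}
Let $r \ge 2$ be a power of two. Then there is a pseudo-net graph of order $n = r^3$ and deficiency $d = r^2$ whose adjacency matrix has a non-classical representation.
\end{theorem}
\begin{proof}
Let $X$ be the additive group of the $r^6$ quadratic forms $Q(v) = \sum_{i \le j} q_{ij}v_iv_j$ on $\F_r^3$, and let $\chi(a) = (-1)^{T(a)}$ for $a \in \F_r$. Define
\[
\ket{\psi_Q} = \frac{1}{\sqrt{n}} \sum_{v \in \F_r^3} \chi(Q(v))\ket{v}.
\]
Then $F_{Q,Q'} = f(Q+Q')$, where
\[
f(Q) = \frac{1}{n^2} \sum_{v,w \in \F_r^3} \chi\big(Q(v) + Q(w)\big) = \frac{1}{n} \sum_{u \in \rad Q} \chi(Q(u)).
\]
Here $\rad Q$ is the radical of the bilinear form $Q(u+v) + Q(u) + Q(v)$, and the second equality follows by putting $w = u+v$ and summing over $v$. This form is alternating, so $\rad Q$ has dimension $1$ or $3$. On $\rad Q$ the map $u \mapsto \chi(Q(u))$ is a character. Since $Q(\lambda u) = \lambda^2Q(u)$ and every element of $\F_r$ is a square, this character is trivial only if $Q$ vanishes on $\rad Q$. Thus $f(Q) \in \{0, r^{-2}\}$ for all $Q \ne 0$. Therefore $B = r^2(F - I)$ is the adjacency matrix of a graph, and our array is an orthogonal representation of its complement, which has adjacency matrix $A = J - I - B$.

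It remains to find the eigenvalues. The characters of $X$ are the maps $Q \mapsto \chi(\sum_{i \le j} q_{ij}S_{ij})$, where $S$ is a symmetric $3 \times 3$ matrix over $\F_r$. They are eigenvectors of $F$, and by the first expression for $f$ the eigenvalue belonging to $S$ is
\[
\left|\left\{(v,w) \in \F_r^3 \times \F_r^3 : vv^T + ww^T = S\right\}\right|.
\]
The diagonal of $S$ determines $u = v+w$. If $S = 0$, then $u = 0$ and there are $n$ solutions. If $S \ne 0$, then any solution has $u \ne 0$, and the remaining equations are $u_iv_j + u_jv_i = S_{ij} + u_iu_j$ for $i<j$. These are linear in $v$, and the solutions of the homogeneous system are the multiples of $u$. So the eigenvalue is $0$ or $r$.

It follows that $B\one = d(n-1)\one$, and that the eigenvalues of $B$ on $\one^\perp$ belong to $\{-d,n-d\}$. Letting $k = n+1-d$, we see that $A\one = k(n-1)\one$ and that the eigenvalues of $A$ on $\one^\perp$ belong to $\{n-k,-k\}$, as required. Since $B \ne 0$, some inner product has modulus $1/r$, and so the representation is not classical.
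\end{proof}

\begin{remark}\label{rem:notnet}
We are not claiming that these graphs are net graphs. For $r=2$ the result of the next section shows that the graph is not one. What the theorem does show is that an asymptotic improvement of the term $n^{2/3}$ in Corollary~\ref{cor:bound} would have to use more about MOQLS than Lemma~\ref{lem:reduction}.
\end{remark}

\section{The case of order eight}\label{sec:eight}

For $n=8$ and $t=4$ the two sides of the condition in Theorem~\ref{thm:main} are equal. In this case the proof forces enough structure to determine a non-classical representation completely. We will use some standard facts about root lattices, which can be found in~\cite[Chapter~4]{CS}. The irreducible root lattices of rank eight are $A_8$, $D_8$, and $E_8$, with $72$, $112$, and $240$ roots respectively. The lattice $E_8$ is unimodular, each of its $120$ root lines is non-orthogonal to $56$ others, every nonzero class of $E_8/2E_8$ contains a vector of squared length $2$ or $4$, and the Weyl group is transitive on the vectors of squared length $4$.

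\begin{theorem}
Every set of four MOQLS of order eight is classical. Therefore $M(8) = 3$.
\end{theorem}
\begin{proof}
The second claim follows from the first and Theorem~\ref{thm:even}. Suppose that $\Psi$ is a non-classical member of a set of four MOQLS of order eight. Let $A$ be the net matrix constructed in Lemma~\ref{lem:reduction}, so that $k=5$ and $d=4$.

Let $x$ be a cell with $R(x) \ne \varnothing$. Then the last two inequalities in~\eqref{eq:chain} are equalities. By Lemma~\ref{lem:count} this means that $C(x) = \{x\}$, that $|R(x)| = 28$, and that $|G_{x,y}| = \frac12$ for all $y \in R(x)$. Row $x$ of $A$ has sum $35$ and is supported on the remaining $35$ cells, so it is equal to $1$ on each of them. Lemma~\ref{lem:frame} now gives
\begin{equation}\label{eq:local}
\sum_{z \in R(x)} P_z = 8I - P_x - 5(I - P_x) = 3I + 4P_x.
\end{equation}
In particular, the entries indexed by $R(x)$ span $\C^8$. Every $y \in R(x)$ has $R(y) \ne \varnothing$ and hence $C(y) = \{y\}$, so every cell lies in $\{y\} \cup R(y)$ for some such $y$. It follows that $R(w) \ne \varnothing$ for all cells $w$, and the conclusions above hold at every cell. Thus $A$ is a $01$-matrix, and so the other three squares are classical. They define a net of degree five, and the entries of $\Psi$ on each line of this net are orthonormal.

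Since $g = \frac12$ gives equality in~\eqref{eq:quadratic}, all terms on the right of~\eqref{eq:triangles} have the same argument as $G_{x,y}$. Therefore
\begin{equation}\label{eq:positive}
G_{x,z}G_{z,y}G_{y,x} > 0
\end{equation}
whenever $x,y,z$ are distinct cells with pairwise non-orthogonal entries.

We next show that the phases can be chosen so that $G$ is real. Fix $x$, and rescale so that $G_{x,y} = \frac12$ for all $y \in R(x)$. By~\eqref{eq:positive}, we have $G_{y,z} \in \{0,\frac12\}$ for distinct $y,z \in R(x)$. Let $w$ be a cell with $G_{x,w} = 0$, and let $Y$ be the graph on $R(x) \cap R(w)$ in which distinct cells are adjacent if their entries are non-orthogonal. By~\eqref{eq:positive} again, $G_{w,z}$ is constant as $z$ ranges over a component of $Y$. Equation~\eqref{eq:local} gives
\begin{equation}\label{eq:expand}
3\bra{\psi_w} = \sum_{z \in V(Y)} G_{w,z}\bra{\psi_z}.
\end{equation}
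Applying this to $\ket{\psi_w}$ shows that $Y$ has twelve vertices, and applying it to $\ket{\psi_y}$ for $y \in V(Y)$ shows that $Y$ is regular of valency four. So $Y$ has at most two components. Applying it to $\ket{\psi_x}$ shows that the numbers $G_{w,z}$ for $z \in V(Y)$ sum to zero. Since they take at most two values, they are real multiples of each other, and we may rescale $\ket{\psi_w}$ to make them real. After doing this for every such $w$, it follows from~\eqref{eq:expand} that $G$ is real.

The $128$ vectors $\pm\sqrt2\,\ket{\psi_z}$ now have squared length $2$ and integer inner products, and their non-orthogonality graph is connected. So they generate an irreducible root lattice of rank eight, which must be $E_8$. Let $\mathcal{L}$ be the set of $64$ root lines that they span. Each root line of $E_8$ lies in $28$ subsystems of type $A_2$. The three lines of such a subsystem violate~\eqref{eq:positive}, so at most two of them are in $\mathcal{L}$. As each member of $\mathcal{L}$ is non-orthogonal to $28$ others, every subsystem of type $A_2$ contains either zero or two members of $\mathcal{L}$. Hence the indicator function $\varepsilon$ of $\mathcal{L}$ satisfies $\varepsilon(\alpha+\beta) \equiv \varepsilon(\alpha) + \varepsilon(\beta) \pmod 2$ whenever $\alpha$, $\beta$, and $\alpha+\beta$ are roots. By induction on height, $\varepsilon$ is the restriction of a homomorphism from $E_8$ to $\Z_2$, and so it is the inner product modulo $2$ with a vector $v$ of squared length $2$ or $4$. The former would give $|\mathcal{L}| = 56$. Thus we may assume that $v = (2,0,\ldots,0)$ in the usual coordinates, and then $\mathcal{L}$ consists of the lines spanned by the vectors $(\pm\frac12, \ldots, \pm\frac12)$ with an even number of minus signs.

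Recording the positions of the minus signs identifies $X$ with the six-dimensional space of even weight words in $\F_2^8$ modulo the all ones word. Half the weight, taken modulo $2$, is a nondegenerate quadratic form on this space, and distinct cells have orthogonal entries exactly when their sum is singular. The eight cells on a line of the net through $0$ are singular and have singular sums. So they span a totally singular subspace, which has dimension at most three and must therefore be the line itself. The totally singular three-dimensional subspaces fall into two families, and two members of the same family meet in a subspace of odd dimension. Hence two of the five lines through $0$ share a second cell, a contradiction.
\end{proof}

\section{Group Invariant Representations}\label{sec:groups}

In this section we apply Theorem~\ref{thm:netmatrix} to the orbit of a single vector under a group. Let $\Gamma$ be an abelian group of order $n^2$ with identity $e$. A \emph{partial spread} of $\Gamma$ is a collection $H_1, \ldots, H_k$ of subgroups of order $n$, any two of which intersect trivially. Their cosets are the lines of a net, called a \emph{translation net}. We will say that the partial spread is \emph{large} if $2 \le k \le n$ and~\eqref{eq:condition} holds with $d = n+1-k$.

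\begin{lemma}\label{lem:orbit}
Let $H_1, \ldots, H_k$ be a large partial spread of $\Gamma$, and let $a \mapsto U_a$ be a projective unitary representation of $\Gamma$ on $\C^n$. Suppose that $\ket{\varphi}$ is a unit vector such that $\bra{\varphi}U_h\ket{\varphi} = 0$ for all $h \in H_i \setminus \{e\}$ and all $i$. Then
\[
K = \{a \in \Gamma : U_a\ket{\varphi} \text{ is parallel to } \ket{\varphi}\}
\]
is a subgroup of order $n$ that intersects each $H_i$ trivially.
\end{lemma}
\begin{proof}
It is clear that $K$ is a subgroup and that $K \cap H_i = \{e\}$. Let $\ket{\psi_a} = U_a\ket{\varphi}$ for $a \in \Gamma$. Since $|\inner{\psi_a}{\psi_b}| = |\bra{\varphi}U_{a^{-1}b}\ket{\varphi}|$, this array is a representation of the adjacency matrix of the net graph. It is classical by Theorem~\ref{thm:netmatrix}, and so $|K| = |C(e)| = n$ by Equation~\eqref{eq:mass}.
\end{proof}

\subsection{Mutually unbiased bases}

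A unit vector in $\C^n$ is \emph{unbiased} to an orthonormal basis if all of its coordinates in that basis have modulus $1/\sqrt n$. A set of mutually unbiased bases is \emph{strongly unextendible} if no vector is unbiased to all of them~\cite{MBGW}.

Suppose that the projective representation $U$ satisfies $\Tr(U_a) = 0$ for all $a \ne e$, and call a subgroup $H$ \emph{isotropic} if the operators $U_h$ for $h \in H$ commute. An isotropic subgroup of order $n$ has a joint eigenbasis that is unique up to phases, and a partial spread of isotropic subgroups gives mutually unbiased bases in this way (see, e.g.,~\cite{NSW}). The main example is $\Gamma = \F_p^{2m}$ for a prime $p$, with the $U_a$ being the Pauli operators. In this case the partial spreads of isotropic subgroups are the symplectic partial spreads, and the bases consist of stabilizer states.

If no isotropic subgroup can be added to the partial spread, it is natural to ask whether the bases can be extended by other means~\cite{MBGW}. Nietert, Szil\'agyi, and Weiner~\cite{NSW} proved that for $d \le \sqrt n$ they cannot be extended to a complete set of $n+1$ bases. We obtain a stronger conclusion for $d$ up to about $n^{2/3}$.

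\begin{cor}\label{cor:mub}
Let $H_1, \ldots, H_k$ be a large partial spread of isotropic subgroups. Then every vector that is unbiased to all of the corresponding bases belongs to the joint eigenbasis of an isotropic subgroup $K$ such that $H_1, \ldots, H_k, K$ is a partial spread. In particular, if there is no such $K$, then the bases are strongly unextendible.
\end{cor}
\begin{proof}
Let $\ket{\varphi}$ be unbiased to all of the bases, and let $h \in H_i \setminus \{e\}$. Since $U_h$ is diagonal in the $i^\text{th}$ basis, we have $\bra{\varphi}U_h\ket{\varphi} = \Tr(U_h)/n = 0$. Let $K$ be the subgroup given by Lemma~\ref{lem:orbit}. As $\Gamma$ is abelian, the operators $U_a$ and $U_b$ commute up to a scalar. If $a,b \in K$, then they have the common eigenvector $\ket{\varphi}$ and this scalar is $1$. Thus $K$ is isotropic.
\end{proof}

\begin{example}
For every prime $p$ and every $m \ge 1$, Kantor~\cite{Kantor} constructed a maximal symplectic partial spread of $\F_p^{4m}$ of size $p^{2m} - p^m + \gcd(2,p-1)$. Here $n = p^{2m}$ and $2 \le d \le \sqrt n$, so $k - 1 \ge d(d-1)$ and the partial spread is large. Therefore it gives a strongly unextendible set of mutually unbiased bases. For $m=1$ and $p \equiv 3 \pmod 4$, strongly unextendible sets of this size were found by Sz\'ant\'o~\cite{Szanto}.
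\end{example}

\subsection{Transversals of translation nets}

A \emph{transversal} of a net is a set of cells that meets every line exactly once. For nets contained in a Desarguesian plane, the direction theorems of R\'edei and his successors (see~\cite{Ball}) show that transversals are cosets of subgroups for $d$ up to about $n/2$. Their proofs use polynomials over the coordinatizing field. For general translation nets, Bruck's uniqueness theorem~\cite{Bruck} can be used when $d$ is at most about $\sqrt n$, see~\cite{Jungnickel}. The following statement involves nothing quantum, but we prove it by passing to an array of restricted characters as in Theorem~\ref{thm:pseudonet}.

\begin{cor}
Every transversal of the translation net of a large partial spread is a coset of a subgroup. In particular, if the partial spread is maximal, then the net has no transversals.
\end{cor}
\begin{proof}
Let $S$ be a transversal, so that $|S| = n$. The annihilators $H_i^\perp$ form a large partial spread of the character group $\widehat{\Gamma}$. For $\chi \in \widehat{\Gamma}$, let $U_\chi$ be the diagonal matrix on $\C^S$ with entries $\chi(s)$, and let $\ket{\varphi}$ be the constant unit vector. If $\chi \in H_i^\perp$ is nontrivial, then
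\[
\bra{\varphi}U_\chi\ket{\varphi} = \frac1n \sum_{s \in S} \chi(s) = 0,
\]
since $S$ is a set of coset representatives for $H_i$. By Lemma~\ref{lem:orbit}, the characters that are constant on $S$ form a subgroup $K$ of order $n$. Thus $S$ is contained in a coset of $K^\perp$, and the two have the same size. Since $S$ is a transversal, $K^\perp$ intersects each $H_i$ trivially, which proves the last claim.
\end{proof}

\section{Discussion}

We have shown that a set of MOQLS is classical unless it falls short of a complete set by roughly $n^{2/3}$ squares or more. For prime powers $n$, the known non-classical sets have size about $n/2$, so the growth of $M(n)$ is still undetermined.

\begin{prob}
Is there a constant $\varepsilon > 0$ such that $M(n) \le (1-\varepsilon)n$ for all $n$? Is it even true that $M(n) \le n/2 - 1$?
\end{prob}

\noindent By Theorem~\ref{thm:pseudonet}, a positive answer cannot come from net matrices alone. A negative answer would follow if the graphs in that theorem contained net graphs of degree $(1-o(1))n$ as spanning subgraphs. The smallest undecided case is whether three MOQLS of order seven must be classical.

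Ball and Simoens also asked whether there can be more MOQLS than MOLS of some order~\cite[Problem~17]{BS}. We do not settle this. However, Corollary~\ref{cor:completion} shows that it cannot happen for any parameters at which the MOLS are ruled out by Metsch's theorem and the non-existence of a plane.

Lastly, our proof uses that the entries of a square are vectors, or equivalently projections of rank one. Quantum colorings of graphs allow projections of any rank, which suggests the following:

\begin{prob}
Let $A$ be an $(n,k)$-net matrix satisfying~\eqref{eq:condition}, and let $(P_x)_{x \in X}$ be projections of rank $m$ on $\C^{mn}$ such that $P_xP_y = 0$ whenever $A_{x,y} > 0$. Must the $P_x$ commute?
\end{prob}

\end{document}
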